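\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\sr}[1]{\left(#1\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\En}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\DLA}{\mathsf{DLA}}
\newcommand{\pmin}{\pi_{\min}}
\newcommand{\pmax}{\pi_{\max}}

\begin{document}

\title{Sharp Bounds on Harmonic Measure from the Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

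\begin{abstract}
We determine how much harmonic measure, seen from stationarity, a subset of a target can receive
in a finite reversible Markov chain with a given spectral gap.
The bound has two main terms, both with optimal constants, and is matched by birth and death chains
up to an additive error. This sharpens the Beurling-type estimate of Benjamini and Yadin.
We also settle, in the negative, two problems from their paper.
There is a doubling subgraph of $\Z^2$ in which harmonic measure is comparable to the uniform measure
on sets of positive density, and there are bounded degree expanders on $N$ vertices
whose diameter is crossed by diffusion limited aggregation with $N^\eps$ particles.
\end{abstract}

\maketitle

\section{Introduction}

Run a finite reversible Markov chain from its stationary distribution $\pi$ and stop it upon entering a set $S$.
The law $h_S$ of the stopping position is the {\em harmonic measure} of $S$.
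We ask how far $h_S$ can exceed $\pi(\cdot \mid S)$ when the only information on the chain is its spectral gap $\gamma = 1-\lambda$.

The main theorem of Benjamini and Yadin \cite[Section 3]{BY} is the estimate
\begin{equation} \label{eqn: BY}
h_S(x) \leq \frac{C \pi(x)}{u \gamma} \sr{ \frac1{\pi(S)} \vee \log \frac{2e}{\pmin} } .
\end{equation}
Here $u \leq 1$ is the smallest probability of getting from one state to another before returning,
which they bound below by $c \gamma \pmin / \pmax$. They show by an example that a logarithm is needed.
We know of no later improvement. The subsequent work relating hitting to the spectral gap,
such as \cite{BHP, BHT, Hermon}, concerns the time at which a set is hit rather than the place.

In this note we find the optimal estimate. Let
$$ \eta = 2 \sqrt{1-\lambda^2} \, \operatorname{artanh} \sqrt{1-\lambda^2} , $$
a quantity which is at least $4\gamma$.
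Theorem \ref{thm: main} says that for $A \subsetneq S$ the harmonic measure $h = h_S(A)$ satisfies
$$ h \leq \pi(A) \sr{ \frac{1}{\gamma \pi(S \setminus A)} + \frac1\eta \log \frac1h + \frac{16}{\lambda\gamma} } , $$
and that for $h \leq \frac14$ the left hand side may be raised to $h/(1-h)$.
In this last form the bound is sharp. For every $\lambda$, and all values of $h$ and $\pi(S \setminus A)$ in $(0,\frac14]$,
some chain satisfies the reverse inequality with $-8/\gamma$ as the last term (Proposition \ref{prop: sharp}).
In particular, neither $1/\gamma$ nor $1/\eta$ can be lowered.

To compare with \eqref{eqn: BY}, take a regular graph on $N$ vertices. We obtain
$$ h_S(x) \leq \frac{C}{\gamma} \sr{ \frac1{|S|} + \frac{\log_+ (\gamma |S|)}{N} } , $$
whereas the bound of \cite{BY} in terms of the gap is $C \gamma^{-2} ( |S|^{-1} \vee N^{-1} \log N )$.
The factor $1/u$ alone could be removed from \eqref{eqn: BY} by inserting the classical identity \eqref{eqn: Kac} into the argument of \cite{BY}.
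The optimal constants and the correct logarithm need a different approach,
and we replace mixing times by an entropy estimate for the voltage.

The constant $\eta$ comes from random walks on groups. It is the sharp lower bound on entropy in terms of the spectral radius,
proved by Gou\"ezel, Math\'eus and Maucourant \cite{GMM} after Ledrappier \cite{Led}, and we borrow their convexity argument.
Ozawa \cite{Ozawa} used entropy to reprove the cutoff theorem of Lubetzky and Peres \cite{LP} for Ramanujan graphs.
On those graphs our estimate gives the worst expected hitting time of a large set up to an additive constant
(Example \ref{exm: Ramanujan}).

\subsection{Support of harmonic measure}

In $\Z^d$, $d \geq 2$, nearly all the harmonic measure of a subset of a large box sits on a vanishing fraction of the box
\cite{B97, BMB}, in analogy with Bourgain's theorem \cite{Bo}.
It was conjectured in \cite[Section 1.1]{BY} that volume doubling is enough for this. That is,
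if an infinite graph satisfies $|B(x,2r)| \leq C |B(x,r)|$ for all $x,r$, then for $S \subset B(x,r)$ and $z \notin B(x,r)$
all but $o(1)$ of the harmonic measure of $S$ from $z$ should sit on $o(|B(x,r)|)$ vertices, as $r \to \infty$.
Theorem \ref{thm: doubling} disproves this with a spanning subgraph of $\Z^2$.

\subsection{$\DLA$}

By \cite[Section 5]{BY}, diffusion limited aggregation on a bounded degree expander with $N$ vertices needs at least $N^c$ particles
to join two vertices at maximal distance. The question is raised there whether it always needs $cN$ particles.
Theorem \ref{thm: DLA} shows that $N^\eps$ particles may suffice, for any $\eps>0$.
The proof uses the fact that our estimate does not deteriorate with $\pmax/\pmin$.

\section{Preliminaries and notation}

\subsection{Notation}

Let $(X_t)_t$ be an irreducible Markov chain on a finite set $G$, whose transition matrix $P$ is reversible
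with respect to the probability measure $\pi$.
Fix $\lambda \in (0,1)$ which is at least the second largest eigenvalue $\lambda_2$ of $P$.
Nothing is assumed about negative eigenvalues. Define $\gamma$, $\theta>0$ and $\eta$ by
$$ \gamma = 1-\lambda , \qquad \cosh \theta = 1/\lambda , \qquad \eta = 2 \theta \tanh \theta . $$
Since $\tanh\theta = \sqrt{1-\lambda^2}$, this is the $\eta$ of the introduction.

Let $T_S$ be the first time $t \geq 0$, and $T_S^+$ the first time $t \geq 1$, at which $X_t \in S$. Put
$$ h_{y,S}(x) = \Pr_y [ X_{T_S} = x ] , \qquad h_S(x) = \Pr_\pi [ X_{T_S} = x ] . $$
For a measure $\nu$ we write $\nu(f) = \sum_x \nu(x) f(x)$.
Let $\Delta f = f - Pf$ and
$$ \En(f,g) = \tfrac12 \sum_{x,y} \pi(x) P(x,y) (f(x)-f(y))(g(x)-g(y)) = \pi( g \Delta f ) , $$
with $\En(f) = \En(f,f)$. On a graph the chain is simple random walk.
The symbols $\vee, \wedge$ stand for maximum and minimum, $t_+ = t \vee 0$ and $\log_+ t = (\log t)_+$.
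The letters $C,c$ denote positive universal constants, which may change from line to line.

\subsection{Basic facts}

Nothing in this subsection is new.
The spectral gap enters through the Poincar\'e inequality $\En(f) \geq \gamma \Var_\pi (f)$.
If $f = 0$ on a nonempty set $U$ and $f = t$ on a nonempty set $V$, then
$\Var_\pi(f) \geq \min_s ( \pi(U) s^2 + \pi(V) (t-s)^2 )$, so
\begin{equation} \label{eqn: two levels}
\gamma t^2 \leq \En(f) \sr{ \frac1{\pi(U)} + \frac1{\pi(V)} } .
\end{equation}
For $x \in S$, reversing time gives $\Pr_\pi [ T_S = t , X_t = x ] = \pi(x) \Pr_x [ T_S^+ > t ]$.
Summing over $t$ yields a form of Kac's formula (see \cite[Chapter 2]{AF}):
\begin{equation} \label{eqn: Kac}
h_S(x) = \pi(x) \E_x [ T_S^+ ] .
\end{equation}

The next lemma is a tangent line form of the convexity used in \cite{GMM}.

\begin{lem} \label{lem: convex}
Let $\kappa = 2 \cosh\theta + 2\theta / \sinh\theta$. Then $\kappa \leq 4/\lambda$ and $4 \gamma \leq \eta \leq \kappa \gamma$,
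and for all $p,q>0$,
$$ (p-q) \log \frac pq \geq \kappa ( \sqrt p - \sqrt q )^2 - (\kappa\gamma - \eta)(p+q) . $$
\end{lem}

\begin{proof}
Define $F$ on $[0,1)$ by $F(1 - 1/\cosh t) = 2t \tanh t$ for $t \geq 0$. Then
$$ F'(1-1/\cosh t) = 2 \cosh t + 2t/\sinh t . $$
The right hand side tends to $4$ as $t \to 0$, and its derivative is
$2 \cosh t \, (\sinh t \cosh t - t)/\sinh^2 t > 0$.
So $F$ is convex, with $F(0)=0$, $F'(0)=4$, $F(\gamma) = \eta$ and $F'(\gamma) = \kappa$.
This gives $4\gamma \leq \eta \leq \kappa\gamma$. Also $\kappa \leq 2/\lambda + 2 \leq 4/\lambda$.

If $p/q = e^{\pm 2t}$, then $z := (\sqrt p - \sqrt q)^2/(p+q)$ equals $1 - 1/\cosh t$, and $(p-q) \log (p/q) = (p+q) F(z)$.
Now use $F(z) \geq \eta + \kappa (z - \gamma)$.
\end{proof}

\section{Harmonic measure from a stationary starting point}

Fix a nonempty set $A \subset G$. Write $a = \pi(A)$, and let
$$ \mu(y) = \frac1a \sum_{x \in A} \pi(x) P(x,y) $$
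be the law of one step from $\pi( \cdot \mid A)$.
Split $\En = \En' + \En''$, where $\En'$ collects the pairs $x,y$ which both lie outside $A$.
If $f,g$ take constant values $f_A, g_A$ on $A$, then
\begin{equation} \label{eqn: edges at A}
\En''(f,g) = a \, \mu \big( (f_A - f)(g_A - g) \big) .
\end{equation}

The main step bounds the mean of a subharmonic function in terms of its flux out of $A$.

\begin{prop} \label{prop: key}
Let $f : G \to [0,M]$ satisfy $f = M$ on $A$, $\Delta f \leq 0$ outside $A$, and $\pi(f=0) \geq \frac12$.
Put $\delta = \mu(f)$ and $J = a (M - \delta)$. Then for every positive $K \geq J$,
\begin{align}
\pi(f \geq t) & \leq \frac{2K}{\gamma t} \qquad \text{for all } t>0 , \label{eqn: tail} \\
\frac{\pi(f)}{K} & \leq \frac1\eta \log \sr{ 1 + \frac{\gamma \delta}{K} } + \frac{10}{\lambda\gamma} . \label{eqn: mean}
\end{align}
\end{prop}

\begin{proof}
Note that $J = \sum_{x \in A} \pi(x) \Delta f(x)$. Since $\Delta f \leq 0$ elsewhere, every function $\phi \geq 0$ satisfies
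\begin{equation} \label{eqn: flux}
\En(f, \phi(f)) \leq J \phi(M) .
\end{equation}
In particular $\En(f \wedge t) \leq \En(f, f \wedge t) \leq Kt$.
Let $p = \pi(f \geq t) \leq \frac12$. If $p>0$, then \eqref{eqn: two levels} gives
$\gamma t \leq K (2 + 1/p) \leq 2K/p$. This is \eqref{eqn: tail}.

Set $r = K/\gamma$ and $w = f + r$. By \eqref{eqn: tail},
\begin{equation} \label{eqn: sqrt}
\pi(\sqrt w) \leq \sqrt r + \pi(\sqrt f) \leq \sqrt r + \int_0^\infty \sr{ \frac12 \wedge \frac{2r}{t^2} } dt = 3 \sqrt r .
\end{equation}
We now bound $\En'(w, \log w)$ from both sides.

Take $\phi(t) = \log (1 + t/r)$, so that $\En'(w,\log w) = \En'(f,\phi(f))$.
By \eqref{eqn: flux} and \eqref{eqn: edges at A},
\begin{align*}
\En'(w,\log w) & \leq J \phi(M) - a \, \mu \big( (M-f)(\phi(M) - \phi(f)) \big) \\
& = a \, \mu \big( (M-f) \phi(f) \big)
\leq a \, \mu(M-f) \, \mu(\phi(f)) \leq K \phi(\delta) .
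\end{align*}
In the second line we used that a decreasing and an increasing function of $f$ are negatively correlated,
and then Jensen's inequality.

For the other direction, \eqref{eqn: edges at A} gives
$$ \En''(\sqrt w) = a \, \mu \big( (\sqrt{M+r} - \sqrt{f+r})^2 \big) \leq a \, \mu(M-f) \leq K . $$
So by the Poincar\'e inequality and \eqref{eqn: sqrt},
$$ \En'(\sqrt w) \geq \gamma ( \pi(w) - 9r ) - K = \gamma \pi(w) - 10 K . $$
Apply Lemma \ref{lem: convex} to $w(x), w(y)$, and sum over $x,y \notin A$ with the weights $\frac12 \pi(x) P(x,y)$.
The weighted sum of $w(x)+w(y)$ is at most $\pi(w)$, and $\kappa\gamma - \eta \geq 0$. Hence
$$ \En'(w,\log w) \geq \kappa \En'(\sqrt w) - (\kappa\gamma - \eta) \pi(w) \geq \eta \pi(w) - 10 \kappa K . $$
The two bounds give \eqref{eqn: mean}, because $f \leq w$ and $\kappa/\eta \leq 1/(\lambda\gamma)$.
\end{proof}

\begin{thm} \label{thm: main}
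Let $\emptyset \neq A \subsetneq S \subset G$ and $h = h_S(A)$. Then
$$ h \leq \pi(A) \sr{ \frac{1}{\gamma \pi(S \setminus A)} + \frac1\eta \log \frac1h + \frac{16}{\lambda\gamma} } . $$
If $h \leq \frac14$, then the same bound holds for $\frac{h}{1-h}$.
\end{thm}

\begin{proof}
Let $B = S \setminus A$ and $b = \pi(B)$. Consider the voltage $v(y) = \Pr_y [ T_A < T_B ]$.
It equals $1$ on $A$ and $0$ on $B$, it is harmonic elsewhere, and $\pi(v) = h$.
Let $m$ be a median of $v$, so that $\pi(v \leq m) \geq \frac12$ and $\pi(v \geq m) \geq \frac12$.

The function $f = (v-m)_+$ satisfies the assumptions of Proposition \ref{prop: key} with $M = 1-m$.
Indeed, $\Delta f \leq 0$ outside $S$ by convexity, and on $B$ because $f$ vanishes there.
Let $\delta, J$ be as in that proposition, and let $I = a \, \mu(1-v) = \En(v) > 0$.
Since $f \leq v \leq v \vee m$,
$$ J = a \, \mu(1 - v \vee m) \leq I \leq a (1-\delta) . $$
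Also, $\En(v \wedge m) \leq \En(v, v \wedge m) = I m$.

Call $K>0$ {\em admissible} if $K \geq J$ and $\En(v \wedge m) \leq Km$. We have just seen that every $K \geq I$ is admissible.
For admissible $K$, applying \eqref{eqn: two levels} to $v \wedge m$ gives $\gamma m \leq K (1/b + 2)$.
As $h \leq m + \pi(f)$, we get from \eqref{eqn: mean} that
\begin{equation} \label{eqn: admissible}
\frac hK \leq \frac1{\gamma b} + \frac1\eta \log \sr{ 1 + \frac{\gamma\delta}{K} } + \frac{12}{\lambda\gamma} .
\end{equation}
For $z \geq 0$ we have $\log (h(1+z)) \leq h + hz - 1 \leq hz$. Together with $\eta \geq 4\gamma$, this gives
\begin{equation} \label{eqn: admissible 2}
\frac hK - \frac{h \delta}{4K} \leq \frac1{\gamma b} + \frac1\eta \log \frac1h + \frac{12}{\lambda\gamma} .
\end{equation}
For $K = a(1-\delta)$ the left hand side is at least $h/a$, which proves the first assertion.

Now assume $h \leq \frac14$, so that $m \leq 2h \leq \frac12$. We claim that $J$ is admissible.
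It is positive, since $f$ is not constant and $\En(f) \leq JM$ by \eqref{eqn: flux}.
Both $f$ and $v \wedge m$ are nondecreasing functions of $v$, so
$$ \En(f, v \wedge m) \geq \En''(f, v \wedge m) = (1-m) \, a \, \mu( (m-v)_+ ) = (1-m)(I-J) . $$
Therefore
$$ \En(v \wedge m) = \En(v, v \wedge m) - \En(f, v \wedge m) \leq Im - m(I-J) = Jm , $$
as claimed. By \eqref{eqn: mean}, $\pi(f)/J \leq \delta/(4J) + 10/(\lambda\gamma)$.
Using $1-m \leq 1-h+\pi(f)$ and $h \leq \frac{h}{1-h} \leq \frac13$, we obtain
\begin{align*}
\frac{h}{a(1-h)} = \frac hJ \cdot \frac{1-m-\delta}{1-h}
& \leq \frac hJ + \frac{h}{1-h} \cdot \frac{\pi(f) - \delta}{J} \\
& \leq \frac hJ - \frac{3 h \delta}{4J} + \frac{10}{3\lambda\gamma} .
\end{align*}
The second assertion follows from \eqref{eqn: admissible 2} with $K=J$.
\end{proof}

Giving up the constants, we get an explicit bound. For $A = \set{x}$ it implies \eqref{eqn: BY}.

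\begin{cor} \label{cor: explicit}
For all $\emptyset \neq A \subset S \subset G$,
$$ h_S(A) \leq \frac{C \pi(A)}{\gamma} \sr{ \frac1{\pi(S)} + \log_+ \frac{\gamma \pi(S)}{\pi(A)} } . $$
\end{cor}

\begin{proof}
Replacing $\lambda$ by $\lambda \vee \frac12$ lowers $\gamma$ by a factor of at most $2$, so assume $\lambda \geq \frac12$.
The bound is clear if $\pi(A) > \pi(S)/2$ or if $h_S(A) \leq \pi(A)/(\gamma\pi(S))$.
Otherwise $\pi(S \setminus A) \geq \pi(S)/2$ and $1/h_S(A) \leq \gamma\pi(S)/\pi(A)$, and we apply Theorem \ref{thm: main}.
\end{proof}

We next show that only the last term in the second assertion of Theorem \ref{thm: main} leaves any room for improvement.

\begin{prop} \label{prop: sharp}
For all $\lambda \in (0,1)$ and $h,b \in (0,\frac14]$ there is a birth and death chain with $\lambda_2 \leq \lambda$,
whose endpoints $x,y$ satisfy $\pi(y) = b$, $h_{\set{x,y}}(x) = h$ and
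$$ \frac{h}{1-h} \geq \pi(x) \sr{ \frac1{\gamma b} + \frac1\eta \log \frac1h - \frac8\gamma } . $$
\end{prop}

\begin{proof}
Let $\sigma = \tanh\theta$. We will use $1 - e^{-2\theta} \geq \sigma$ and $\sigma^2 \geq \gamma$.
Let $n \geq 0$ be the largest integer with $e^{2\theta n} \leq 1/(4h)$.
The state space is the path $x = x_0, x_1, \ldots, x_{n+1}, y$, and we write $o = x_{n+1}$.
Give the edge $\set{o,y}$ conductance $\gamma b$, and the edge $\set{x_i,x_{i+1}}$ conductance $c_i$, where
$$ c_i = \tfrac\sigma8 e^{-2\theta(n-i)} \quad (1 \leq i \leq n), \qquad 0 < c_0 = a \leq \tfrac\sigma8 e^{-2\theta n} . $$
The value of $a$ is chosen below.
Since $\sum_i c_i \leq \frac18$ and $b \leq \frac14$, we can add loops at $y$ and $o$
so that the total conductance at $y$ is $b$, and the total conductances at all states sum to $1$.
For the walk on this network these totals are the stationary probabilities. Thus $\pi(x) = a$, $\pi(y) = b$ and $P(y,y) = \lambda$.

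Let $Q$ be $P$ with the row and column of $o$ deleted, and put $\psi(x_i) = e^{-\theta i}$, $\psi(y)=1$.
From $x_i$, $i \leq n$, the chain moves to $x_{i+1}$ with probability at least $e^\theta/(2\cosh\theta)$.
Hence $Q\psi \leq \lambda\psi$, and $Q$ has spectral radius at most $\lambda$.
By Cauchy interlacing, $\lambda_2 \leq \lambda$.

Let $v$ be the voltage with $v(x)=1$ and $v(y)=0$. Let $I$ be the current, and $m = v(o) = I/(\gamma b)$.
The harmonic measure of $x$ is $\pi(v)$, which is continuous in $a$ and tends to $0$ with $a$.
For the largest allowed $a$ we have
\begin{equation} \label{eqn: resistance}
\sum_{i=0}^n \frac1{c_i} \leq \frac{8 e^{2\theta n}}{\sigma^2} \leq \frac{8 e^{2\theta n}}{\gamma} .
\end{equation}
In that case $m \geq (1 + 8b e^{2\theta n})^{-1} \geq \frac13 e^{-2\theta n}$, and $\pi(v) \geq \frac34 m \geq h$.
So we may fix $a$ such that $\pi(v) = h$.

For $1 \leq i \leq n$,
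$$ \frac{\pi(\set{x_0,\ldots,x_i})}{c_i} \geq 2 \cdot \frac{1 - e^{-2\theta i}}{1 - e^{-2\theta}} - 1 \geq \frac{1 - 2e^{-2\theta i}}{\sigma} . $$
Also $n/\sigma \geq \eta^{-1} \log \frac1{4h} - 1/\sigma \geq \eta^{-1} \log \frac1h - 2/\gamma$.
Since $v(x_i) = m + I \sum_{j=i}^n 1/c_j$, it follows that
\begin{align*}
\frac hI = \frac{1-b}{\gamma b} + \sum_{i=0}^n \frac{\pi(\set{x_0,\ldots,x_i})}{c_i}
& \geq \frac{1}{\gamma b} - \frac1\gamma + \frac n\sigma - \frac{2}{\sigma^2} \\
& \geq \frac1{\gamma b} + \frac1\eta \log\frac1h - \frac5\gamma .
\end{align*}
Finally, let $\rho = \sum_{i=1}^n 1/c_i$, which is at most $2/(\gamma h)$ by \eqref{eqn: resistance}.
Ohm's law on the first edge reads $I = a(1 - m - I\rho)$. Moreover $h \geq (1-b) m = m - I/\gamma$.
So $1/a \geq (1-h)/I - 1/\gamma - \rho$, and
$$ \frac{h}{a(1-h)} \geq \frac hI - \frac{4h}{3} \sr{ \frac1\gamma + \frac{2}{\gamma h} } \geq \frac hI - \frac3\gamma . $$
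Combining the last two displays completes the proof.
\end{proof}

The proof of Theorem \ref{thm: main} also bounds hitting times from a fixed state.

\begin{cor} \label{cor: hitting}
For every $x \in G$ and nonempty $B \subset G$,
$$ \E_x [T_B] \leq \frac{1}{\gamma\pi(B)} + \frac1\eta \log \frac1{\pi(x)} + \frac{13}{\lambda\gamma} . $$
\end{cor}

\begin{proof}
Assume $x \notin B$, and use the notation of that proof with $A = \set{x}$.
The function $g(y) = \E_y[T_B]$ vanishes on $B$ and has $\Delta g = 1$ outside $B$.
So $h = \pi(v \Delta g) = \pi(g \Delta v) = I g(x)$.
By \eqref{eqn: tail} with $t = M$ we have $\gamma\delta/I \leq \gamma M/I \leq 2/\pi(x)$ (trivially so if $M=0$).
Now take $K = I$ in \eqref{eqn: admissible}.
\end{proof}

\begin{exm} \label{exm: Ramanujan}
Fix $d \geq 3$, and let $G$ be a $d$-regular graph on $N$ vertices with $\lambda_2 \leq \lambda = 2\sqrt{d-1}/d$.
Then $\eta = \frac{d-2}{d} \log(d-1)$, and for every vertex $x$,
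$$ \max_{|B| \geq N/2} \E_x [T_B] = \frac{d}{d-2} \log_{d-1} N + O_d(1) . $$
The upper bound is Corollary \ref{cor: hitting}.
For the lower bound let $B$ be the complement of a ball around $x$ of radius $R = \log_{d-1} N - O(1)$.
The walk cannot hit $B$ before its lift to the $d$-regular tree reaches distance $R$, and this takes expected time $\frac{d}{d-2} R - O(1)$.
\end{exm}

\section{The size of the support}

\subsection{Chains with a spectral gap}

In \cite[Section 4]{BY} it is proved that $\pi(A) \leq \eps \pi(S)$ implies $h_S(A) \leq C \gamma^{-1} \eps \log \frac1\eps$ for small $\eps$.
It turns out that the logarithm matters only when $S$ is large, and that it plays no role in the size of a set carrying half of the measure.

\begin{cor}
If $A \subset S$ and $\pi(A) \leq \eps \pi(S)$, then
$$ h_S(A) \leq \frac{C \eps}{\gamma} \sr{ 1 + \pi(S) \log_+ \frac\gamma\eps } . $$
In particular, $h_S(A) \geq \frac12$ implies $\pi(A) \geq c \gamma \pi(S)$.
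\end{cor}

\begin{proof}
The right hand side increases with $\eps$, and for $\eps = \pi(A)/\pi(S)$ it is the bound of Corollary \ref{cor: explicit}.
It tends to $0$ with $\eps/\gamma$, uniformly in $S$.
\end{proof}

\subsection{No small support in a doubling graph}

Here $B(y,r)$ is a ball in the graph metric of $G$.

\begin{thm} \label{thm: doubling}
There is a connected spanning subgraph $G$ of $\Z^2$ with the following properties.
\begin{enumerate}
\item $c r^2 \leq |B(y,r)| \leq C r^2$ for all $y \in G$ and $r \geq 1$. In particular, $G$ is doubling.
\item For every large $r$ there is $S \subset B(0,r)$ with $|S| \geq c |B(0,r)|$, such that for all $z \notin B(0,r)$ and $x \in S$,
$$ \frac{c}{|S|} \leq h_{z,S}(x) \leq \frac{C}{|S|} . $$
\end{enumerate}
\end{thm}

Thus every set of size $o(|B(0,r)|)$ receives harmonic measure $o(1)$.
The set $S$ will be a Cantor set of positive density.
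Its gaps are lined with trees, which keep the volume growth quadratic but conduct very poorly.

\begin{proof}
{\em Construction.}
A {\em grid cell} of side $2^j$ is a square of $2^j \times 2^j$ vertices with all its lattice edges.
A {\em tree cell} of side $1$ is a vertex. A tree cell of side $2^j$ is a $2 \times 2$ array of tree cells of side $2^{j-1}$,
joined by three edges of the central unit square. By induction it is a tree of diameter at most $3(2^j-1)$.
In either kind of cell, each vertex lies for each $i \leq j$ in a subcell with $4^i$ vertices and diameter at most $3 \cdot 2^i$.

Let $w_k = 2^{k - \lfloor \sqrt k \rfloor}$, $L_0 = 1$ and $L_k = 2(L_{k-1} + 4w_k)$.
Then $2^k \leq L_k \leq C 2^k$. We have $w_1 = 1$ and $w_{k+1} \in \set{w_k, 2w_k}$, so by induction $w_k$ divides $L_{k-1}$.
Also $w_{k+2} \geq 2w_k$, so $\sum_{j \leq k} w_j \leq 4 w_k$.

We define a graph $Q_k$ on a square of side $L_k$, and a subgraph $H_k$, its {\em hub}, which contains the boundary vertices of the square.
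Let $Q_0 = H_0$ be one vertex.
Given $Q_{k-1}$, surround it by a ring of tree cells of side $w_k$, and surround this by a ring of grid cells of side $w_k$.
These are the cells of {\em level} $k$.
Join each of these tree cells to the outer ring by one lattice edge.
Join each of them, except the four corner cells, to $Q_{k-1}$ by one lattice edge.
Place four translates of the resulting graph in a $2 \times 2$ array, and add all lattice edges between vertices of the four outer rings.
This is $Q_k$, and $H_k$ is the union of the four outer rings.
The number of level $k$ cells in $Q_k$ is at most $C L_k/w_k \leq C 2^{\sqrt k}$.

Position the squares so that $\set{0} = Q_0 \subset Q_1 \subset \cdots$, each being one of the four copies in the next.
They exhaust $\Z^2$, and $G$ is their union.

\smallskip
{\em Volume.}
The upper bound is inherited from $\Z^2$.
The hub $H_k$ has diameter at most $C2^k$, and every vertex of a level $k$ cell or of a copy of $H_{k-1}$ in $Q_k$ is within distance $C2^k$ of it.
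Summing over levels, $Q_k$ has diameter at most $C2^k$.
A copy of $Q_0$ lies in a copy of $Q_j$ for every $j$, so the lower bound holds for balls centered at copies of $Q_0$.

Any other vertex $y$ lies in a cell of some level $k \geq 1$.
By crossing a bounded number of level $k$ cells we get from $y$ to a copy of $H_{k-1}$.
Repeating this, we reach a copy of $Q_0$ in at most $C \sum_{j \leq k} w_j \leq C_0 w_k$ steps, with $C_0$ universal.
If $r \geq 2C_0 w_k$, then $B(y,r)$ contains the ball of radius $r/2$ around that copy.
If $r < 2C_0 w_k$, then $B(y,r)$ contains a subcell of side at least $cr$. This proves (1).

\smallskip
{\em The Green function is almost constant on hubs.}
Let $n$ be maximal with $Q_{n+1} \subset B(0,r)$, so that $2^n \geq cr$.
Let $S$ consist of the $4^n$ copies of $Q_0$ in $Q_n$. Then $|S| \geq c|B(0,r)|$.
Fix $z \notin B(0,r)$. Subgraphs of $\Z^2$ are recurrent, so $h_{z,S}$ is a probability measure. Put
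$$ g(y) = \frac{1}{\deg(y)} \E_z \big[ \# \set{ t < T_S : X_t = y } \big] . $$
Then $g \geq 0$, $g = 0$ on $S$, $g$ is harmonic on $Q_{n+1} \setminus S$, and $h_{z,S}(x) = \sum_{y \sim x} g(y)$ for $x \in S$.

Let $H$ be the hub of a copy of $Q_k$ in $Q_n$, where $1 \leq k \leq n$, and let $M = \max_H g$. Regard $g$ as a voltage.
At most $C2^{\sqrt k}$ edges leave $H$, and each enters a tree cell of level $k$ or $k+1$ on which $g$ is harmonic.
A corner cell is a dead end and carries no current.
Any other tree cell is attached to the rest of $G$ by just two edges, on opposite sides, so it acts as a resistor of resistance at least $w_k$.
Since $g \geq 0$, the total current leaving $H$ is at most $C 2^{\sqrt k} M/w_k$. The same total enters $H$.

The effective resistance between two vertices of a grid cell of side $w$ is at most $C \log(2w)$ (see \cite[Chapters 9--10]{LPW}).
By the triangle inequality, effective resistances within the network $H$ are at most $C k 2^{\sqrt k}$.
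A unit current between two vertices produces a voltage whose oscillation is their effective resistance.
So by superposition,
$$ \max_H g - \min_H g \leq C k 2^{\sqrt k} \cdot 2^{\sqrt k} M / w_k \leq C k 2^{3\sqrt k - k} M . $$
We use this for large $k$. For the finitely many other $k$, note that harmonicity gives $g(y') \leq 4 g(y)$ for neighbors $y,y' \in H$.
Altogether there are universal numbers $\beta_k \geq 1$ such that
\begin{equation} \label{eqn: Harnack}
\max_H g \leq \beta_k \min_H g \qquad \text{and} \qquad \prod_{k \geq 1} \beta_k < \infty .
\end{equation}

\smallskip
{\em Comparing points of $S$.}
Remove $H$ from its copy of $Q_k$. What remains consists of four translates $U_1,\ldots,U_4$ of $Q_{k-1}$ with its ring of tree cells,
each attached only to $H$, and in the same way.
Let $\psi(y) = \Pr_y [ T_H < T_S ]$. The translations between the $U_i$ preserve $\psi$, and by the maximum principle
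$$ \psi \cdot \min_H g \leq g \leq \psi \cdot \max_H g \qquad \text{on each } U_i . $$
The neighbors of a point of $S \cap U_i$ lie in $U_i$.
So by \eqref{eqn: Harnack}, if $x \in S \cap U_i$ and $x'$ is its translate in $U_j$, then $h_{z,S}(x) \leq \beta_k h_{z,S}(x')$.

A point of $S$ is specified by choosing one of four copies at each level $1,\ldots,n$,
and passing from $x$ to $x'$ alters only the choice at level $k$.
Altering the choices one at a time, we get $h_{z,S}(x) \leq h_{z,S}(x') \prod_k \beta_k$ for all $x,x' \in S$. This proves (2).
\end{proof}

\section{An application to $\DLA$: crossing an expander quickly}

We use the finite version, introduced in \cite{BY}, of the model of Witten and Sander \cite{WS}.
Write $\p A$ for the set of vertices outside $A$ with a neighbor in $A$, and $\deg(A) = \sum_{x \in A} \deg(x)$.

\begin{dfn}
Let $s,e$ be vertices of a finite connected graph. Put $A_0 = \set{s}$ and $A_t = A_{t-1} \cup \set{a_t}$,
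where $a_t$ has law $h_{\p A_{t-1}}$ given the past.
The {\em crossing time} $\tau$ is the first $t$ for which $e \in A_t$.
\end{dfn}

It is convenient to let the process continue after time $\tau$.

\begin{thm} \label{thm: DLA}
There is $\gamma_0 > 0$ such that the following holds for every $\eps > 0$.
There are graphs $G_m$ with $|G_m| \to \infty$, with degrees bounded in terms of $\eps$ and spectral gap at least $\gamma_0$,
and vertices $s,e$ realizing the diameter of $G_m$, such that
$\Pr [ \tau \leq |G_m|^\eps ] \to 1$ as $m \to \infty$.
\end{thm}

As in the example of \cite[Section 3]{BY}, we put an expander on the leaves of a tree.
Our tree has a path of high degree vertices at the top, and these attract the particles.

\begin{proof}
We may assume that $\eps$ is smaller than any given universal constant.
Fix a power of two $K \geq 2 \cdot 10^4/\eps$, and let $m$ be large. The constants $C,c$ do not depend on $K$.

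\smallskip
{\em Construction.}
Choose $p$ so that $L = 2^p$ lies in $[4m,8m)$, and let $q = p + \log_2 K$. Note that $q = o(m)$.
The vertices of $G = G_m$ are the binary words whose length is $p$ or lies in $[q,m]$. So $2^m \leq |G| \leq 2^{m+1}$.
Words of length $p$ form the {\em spine}, and words of length $m$ form the {\em base}.

Arrange the spine in a path $s = v_1, \ldots, v_L = e$.
Join every other word to its longest proper prefix which is a vertex. So far we have a tree.
On the base add a $3$-regular expander (with spectral gap at least $c$, see \cite{HLW}),
an edge from each word to its reversal,
and the shift edges from $\omega_1 \cdots \omega_m$ to $0\omega_1 \cdots \omega_{m-1}$ and $1\omega_1 \cdots \omega_{m-1}$.
Discard loops and repeated edges.

A word of length $\ell \geq q$ has {\em height} $m - \ell$, and the spine has height $H = m-q+1$.
Spine vertices have $K$ children, base vertices have degree at most $9$, and all other vertices have degree $3$.

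\smallskip
{\em Diameter.}
A path from $s$ to $e$ either traverses the whole spine or uses an edge within the base.
So $\dist(s,e) \geq (L-1) \wedge (2H+1) = 2H+1$.
Now take any two words $u,u'$, of lengths $\ell \leq \ell'$.
If $\ell + \ell' \leq m$, some base word begins with $u$ while its reversal begins with $u'$, so $\dist(u,u') \leq 2H+1$.
Otherwise $\ell' > m/2$. Descend from $u'$ to the base, create the prefix $u$ by $\ell$ shifts, and climb to $u$.
This takes at most $2m - \ell' < 3m/2 \leq 2H$ steps. Thus $s,e$ realize the diameter.

\smallskip
{\em Spectral gap.}
Let $f$ sum to zero on the base, and let $D$ be the sum of $(f(x)-f(y))^2$ over all edges.
Let $D_j$ be the part of $D$ from edges between heights $j$ and $j-1$, and let $n_j^2$ be the sum of $f^2$ over height $j$.
The expander gives $n_0^2 \leq CD$. By the triangle inequality,
$$ \sqrt2 \, n_j \leq n_{j-1} + \sqrt{D_j} \quad (1 \leq j < H), \qquad \sqrt K \, n_H \leq n_{H-1} + \sqrt{D_H} . $$
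So $Z = (\sum_{j<H} n_j^2)^{1/2}$ satisfies $Z \leq n_0 + (Z + \sqrt D)/\sqrt2$.
Hence $Z^2 \leq CD$ and $K n_H^2 \leq CD$, so that $\sum_x \deg(x) f(x)^2 \leq CD$.
This gives a spectral gap $\gamma_0 \in (0,1)$ independent of $K$ and $m$.

\smallskip
{\em The aggregate stays far from the base.}
This step is Kesten's path counting argument \cite{Kesten}, see also \cite{BY, BY17}.
Let $T = \lfloor 2^{\eps m} \rfloor$, $1 \leq t \leq T$ and $S = \p A_{t-1}$.
We have $|A_{t-1}| = t$ and $\pi(A_{t-1}) \leq \frac12$.
The Poincar\'e inequality for the indicator of $A_{t-1}$ shows that at least $\gamma_0 t/2$ edges leave this set, so $\deg(S) \geq \gamma_0 t/2$.
By Corollary \ref{cor: explicit}, every $x \in S$ of degree $3$ satisfies
$$ h_S(x) \leq C \sr{ \frac{1}{\deg(S)} + m 2^{-m} } \leq \frac{C_1}{t} , $$
with $C_1$ universal.

Let $n = \lfloor m/2 \rfloor$, so that $H - n \geq m/3$. Call a vertex {\em low} if its height is at most $H-n$.
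Until a low vertex is added, the aggregate grows along edges of the tree.
So if $A_T$ contains a low vertex, then the $n$ vertices of some descending path, of heights $H-1,\ldots,H-n$, were added in this order by time $T$.
There are at most $2^m$ such paths. The probability of this event is therefore at most
$$ 2^m \sum_{1 \leq t_1 < \cdots < t_n \leq T} \prod_{i=1}^n \frac{C_1}{t_i}
\leq 2^m \frac{ ( C_1 (1+\eps m) )^n }{n!} \leq 2^m 8^{-n} = o(1) , $$
provided $\eps \leq 1/(100 C_1)$.

\smallskip
{\em The spine fills quickly.}
Call $A_{t-1}$ {\em good} if it contains neither $e$ nor a low vertex.
Suppose that $KL \leq t \leq T$ and that $A_{t-1}$ is good.
Then it meets the spine in a segment $v_1,\ldots,v_i$ with $i<L$.
The set $S = \p A_{t-1}$ contains $x = v_{i+1}$, but no proper descendant of $x$ and no vertex of height below $m/3$.
Apart from $x$, it consists of at most $KL$ children of spine vertices and at most $2t$ other vertices.
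So $\deg(S) \leq K + 2 + 3KL + 6t \leq 12 t$.

We bound $h_S(x)$ from below by \eqref{eqn: Kac}, applied to the lazy walk, which has the same harmonic measure.
From $x$ the lazy walk steps to a child with probability at least $\frac14$.
Between the spine and the base its height is twice as likely to fall as to rise.
So from that child it reaches the base before $x$, and hence before $S$, with probability at least $\frac12$.

From a base vertex, the probability of reaching height $m/3$ within $m^2$ steps is at most $m^2 2^{1-m/3} = o(1)$.
By the spectral gap, the position after $m^2$ steps is within $o(1)$ of $\pi$ in total variation.
For $j = \lfloor 1/(2\pi(S)) \rfloor$, a union bound gives $\Pr_\pi [ T_S < j ] \leq \frac12$.
So from a base vertex, with probability at least $\frac13$ we have $T_S \geq m^2 + j \geq 1/(2\pi(S))$.
Altogether,
$$ h_S(x) = \pi(x) \E_x [T_S^+] \geq \frac{\pi(x)}{48 \pi(S)} \geq \frac{K}{600 t} . $$

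For $KL \leq t \leq T$, let $\xi_t$ be the indicator of the event that $a_t$ is on the spine or $A_{t-1}$ is not good.
By the last display, $\sum_t \xi_t$ dominates a sum of independent Bernoulli variables with means $K/(600t)$.
For large $m$ these means add up to
$$ (1+o(1)) \frac{K \eps m \log 2}{600} \geq 16 m > 2L . $$
By Chebyshev's inequality, $\sum_t \xi_t \geq L$ with probability tending to $1$.
On this event $A_T$ is not good, since only $L-1$ spine vertices can be added.
With probability tending to $1$ it contains no low vertex, and then it must contain $e$. As $T \leq |G|^\eps$, we are done.
\end{proof}

The construction relies on the graph being very inhomogeneous, and we do not know what happens under symmetry.

\begin{ques}
Let $(G_n)_n$ be vertex transitive expanders of bounded degree, and let $s,e$ be at maximal distance in $G_n$.
Is there $c>0$ such that $\Pr [ \tau \geq c |G_n| ] \to 1$?
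\end{ques}

\end{document}
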